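# Gaussian prediction for spectral samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spectral sample is a leading submatrix of a unitarily invariant random matrix. We prove that every spectral sample from one or several bounded matrices, observed with Gaussian error, is close to a Gaussian autoregression. For a sample of order $m$, replacing the conditional law of each new column by the normal law with the same covariance costs only $O(m)$ in relative entropy. The population is arbitrary, the sampling fraction may be any constant below one, and the order $m$ is optimal. We deduce a log-determinant formula for the microstates free entropy of every tuple. We also show that, for every prior on well-conditioned covariance matrices, the total regret of the plug-in predictor against the Bayes predictor is at most a dimension-free multiple of its initial risk.

## 1. Outline

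This paper has three aims.

The first is to describe spectral samples that are comparable in size with the population. Di Nardo, McCullagh and Senato [8] found the polynomials whose averages are preserved when a freely randomized matrix of order $n$ is restricted to a submatrix of order $m$. We ask for the whole distribution of the sample, and we allow $d$ noncommuting matrices with an arbitrary joint law. The answer, given in Theorem 5.1, is that the sample grows almost as if each new column were normal, with a covariance matrix determined by the earlier columns. The sample has $dm^2$ real coordinates, and the error of this description in relative entropy is $O(dm)$. Sections 3 and 4 contain the inequality on which the proof rests.

The second aim concerns entropy. The entropy of a Gaussian process is a sum of logarithms of prediction variances. We show that the same formula holds to leading order for unitarily invariant ensembles, and hence for Voiculescu's microstates free entropy. No convexity is assumed, and the ensemble need not come from a potential.

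The third aim, pursued in Section 6, is the corresponding statement for normal observations with an unknown $p\times p$ covariance matrix. One may predict the next observation by the Bayes mixture, or by the single normal law whose covariance is the posterior mean. For every prior supported on matrices with spectrum in a fixed compact interval of $(0,\infty)$, the difference between the two risks, summed over all sample sizes, is $O(p)$.

## 2. Spectral prediction

### 2.1. Definition

Let $A=(A_1,\dots,A_d)$ be random Hermitian matrices of order $n$. Following [8], we call $A$ *freely randomized* if $(UA_iU^\dagger)_i$ has the law of $A$ for every unitary $U$. We assume this throughout, together with
$$
\|A_1^2+\cdots+A_d^2\|\le\rho^2\quad\text{almost surely}.
$$
Tuples of Hermitian matrices form a Euclidean space of dimension $dn^2$ under $\sum_i\operatorname{Tr}(X_iX_i')$. Let $G$ be a standard normal element of this space, independent of $A$, and put
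$$
X=\sqrt n\,A+\sigma G,\qquad \sigma>0. \tag{2.1}
$$

**Definition 2.1 (Spectral sample).** The spectral sample of order $m$ is the tuple $Y_m$ of leading $m\times m$ submatrices of $X$. Its law is denoted by $P_m$, and $\mathcal F_m$ is the $\sigma$-field that it generates.

**Remark 2.2.** The error term ensures that a density exists. If $A$ is a Haar conjugate of a fixed tuple, it lies on an orbit of dimension less than $n^2$. The sample without error is then singular whenever $dm^2\ge n^2$.

Infinite invariant arrays are mixtures of explicit laws built from independent normal variables; see Dawid [6], Aldous [2], and Olshanski and Vershik [16]. Diaconis, Eaton and Lauritzen [7] gave finite versions in total variation, for samples that are small relative to the population. Such a restriction cannot be avoided. For example, Jiang [10] showed that a square corner of a Haar orthogonal matrix is close to a Gaussian matrix only when $m=o(\sqrt n)$. To reach samples of linear size, we let the covariance of each column depend on what has already been seen.

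### 2.2. Prediction covariances

To pass from $Y_j$ to $Y_{j+1}$, one adds a column and a diagonal entry to each matrix. Let $w_j\in\mathbb R^{2dj}$ consist of the real and imaginary parts of
$$
\sqrt2\,(X_i)_{r,j+1},\qquad i\le d,\quad r\le j.
$$
Let $u_{j+1}\in\mathbb R^d$ consist of the entries $(X_i)_{j+1,j+1}$. Changing the sign of a basis vector shows that $E(w_j\mid\mathcal F_j)=0$. The *prediction covariance* is
$$
C_j=E(w_jw_j^{T}\mid\mathcal F_j).
$$

When $d=1$ and $A$ has a fixed spectrum $\mathbf x$, we have $EC_j=(\sigma^2+n\mathfrak K_{(2)}(\mathbf x))I$, where $\mathfrak K_{(2)}$ is the second spectral $k$-statistic of [8]. Thus $C_j$ is a conditional, matrix-valued form of that statistic.

**Definition 2.3 (Gaussian autoregression).** The law $Q_m$ is generated as follows. Draw $Y_1$ from $P_1$. For $j=1,\dots,m-1$, draw $w_j$ from $N(0,C_j(Y_j))$. Then draw $u_{j+1}$ from the normal law having its true conditional mean and covariance given $(Y_j,w_j)$.

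**Proposition 2.4.** *For $1\le j<n$,*
$$
C_j\le\Big(\sigma^2+\frac{n\rho^2}{n-j}\Big)I .
$$

*Proof.* It suffices to prove the bound conditionally on the corners of both $A$ and $G$. The term $\sigma G$ then contributes $\sigma^2I$.

Stack the upper right $j\times(n-j)$ blocks of $A_1,\dots,A_d$ to form a matrix $W$. Then $\|W\|\le\rho$, and the conditional law of $W$ is invariant under right multiplication by unitary matrices. If $v$ is its first column and $\xi\in\mathbb C^{dj}$ is a unit vector, the conditional expectations satisfy
$$
2nE(\operatorname{Re}\xi^\dagger v)^2=nE|\xi^\dagger v|^2=\frac{n}{n-j}E|W^\dagger\xi|^2\le\frac{n\rho^2}{n-j}.\qquad\square
$$

## 3. Score method

We measure departure from normality by comparing the score of a distribution with its best linear approximation. This section collects the standard facts that are needed.

Let $x$ be a random vector in $\mathbb R^p$ with finite moments of all orders, and let $\mathcal G$ be a $\sigma$-field. For $t>0$ put $y=x+\sqrt t\,z$, where $z$ is standard normal and independent of everything else. Given $\mathcal G$, the vector $y$ has a smooth positive density $f$. Its *score* $s=-\nabla\log f$ satisfies
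$$
s(y)=\frac{E(z\mid y,\mathcal G)}{\sqrt t},\qquad
\nabla s(y)=\frac It-\frac{\operatorname{cov}(x\mid y,\mathcal G)}{t^2}. \tag{3.1}
$$
In particular, $s(y)$ and $\nabla s(y)$ have finite moments of all orders. With $C=E(xx^T\mid\mathcal G)$, define
$$
J(x\mid\mathcal G)=E|s(y)|^2,\qquad L(x\mid\mathcal G)=E\operatorname{Tr}(C+tI)^{-1}.
$$
Both quantities depend on $t$, which we omit from the notation. We write $D(\cdot\|\cdot)$ for relative entropy and $h$ for differential entropy, and we set
$$
\Delta(x\mid\mathcal G)=E\,D\big(\mathcal L(x\mid\mathcal G)\,\|\,N(0,C)\big)=\tfrac12E\log\det(2\pi eC)-h(x\mid\mathcal G).
$$

**Proposition 3.1.**

(i) *If $B$ is a $\mathcal G$-measurable matrix with finite moments of all orders, then*
$$
E\big(2\operatorname{Tr}B-|By|^2\big)\le L(x\mid\mathcal G)\le J(x\mid\mathcal G).
$$

(ii) *Both $J$ and $L$ increase with $\mathcal G$. If $s'$ is the score for $\mathcal G'\supset\mathcal G$, then*
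$$
E|s'(y)-s(y)|^2=J(x\mid\mathcal G')-J(x\mid\mathcal G).
$$

(iii) *If $x=(x',x'')$, then $J(x\mid\mathcal G)\ge J(x'\mid\mathcal G)+J(x''\mid\mathcal G)$, and likewise for $L$.*

(iv) *If the conditional law of $x$ is a convolution with $N(0,aI)$ for some $a>0$, then*
$$
\Delta(x\mid\mathcal G)=\frac12\int_0^\infty\big\{J(x\mid\mathcal G)-L(x\mid\mathcal G)\big\}\,dt .
$$

*Proof.* The expression $2\operatorname{Tr}B-\operatorname{Tr}\{B(C+tI)B^T\}$ is largest at $B=(C+tI)^{-1}$. This gives the first inequality in (i). Integration by parts gives $E(s(y)y^T\mid\mathcal G)=I$, so
$$
E|s(y)-(C+tI)^{-1}y|^2=J-L,
$$
which gives the second.

The assertions about $J$ in (ii) and (iii) follow from (3.1), since conditional expectation is an orthogonal projection. Those about $L$ follow from (i), on taking $B$ measurable with respect to the smaller $\sigma$-field, or block diagonal.

For (iv), de Bruijn's identity [19] shows that the derivative of $\Delta(y\mid\mathcal G)$ in $t$ is $-(J-L)/2$. The hypothesis gives continuity at $t=0$. Finally, $0\le\Delta(y\mid\mathcal G)\le\frac12E\log\det(I+C/t)$, which tends to zero as $t\to\infty$. $\square$

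## 4. Rotatable columns

### 4.1. Definition

**Definition 4.1.** Random vectors $x_1,\dots,x_N\in\mathbb R^p$ are *rotatable given $\mathcal G$* if the conditional law of the matrix $(x_1,\dots,x_N)$ is invariant under right multiplication by orthogonal matrices.

Rotatable vectors that are also independent are normal, by the Kac–Bernstein theorem. Brown [5] and Barron [4] used a quantitative form of this principle: a score that is nearly additive is nearly linear. The stability estimates of Ball, Barthe and Naor [3] assume a spectral gap, and those of Eldan and Mikulincer [9] assume log-concavity. The conditional laws that occur here need not have either property, and the vectors are dependent.

We therefore prove a different statement. If one more column changes the score only a little, then a linear function fitted from a few more columns does almost as well as the present score.

### 4.2. Fitting a linear score

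**Theorem 4.2.** *Let $k\ge1$ and $N\ge k+2$. Suppose that $x_1,\dots,x_N$ are rotatable given $\mathcal G$, have finite moments of all orders, and satisfy*
$$
E(x_3x_3^T\mid\mathcal G,x_1,x_2)\le bI .
$$
*Then, for every $t>0$,*
$$
J(x_N\mid\mathcal G)-L(x_N\mid\mathcal G,x_1,\dots,x_k)\le\frac{16(b+t)}{tk}\big\{J(x_N\mid\mathcal G,x_1)-J(x_N\mid\mathcal G)\big\}. \tag{4.1}
$$

*Proof.* Write $J=J(x_N\mid\mathcal G)$, and let $\delta$ be the difference in braces. Put $y_i=x_i+\sqrt t\,z_i$, with independent standard normal vectors $z_i$. The $y_i$ are rotatable given $\mathcal G$, and they have a common score $s$. Define
$$
B_i=E\big(\nabla s(y_i)\mid\mathcal G,x_i\big)=t^{-1/2}E\big(s(y_i)z_i^T\mid\mathcal G,x_i\big).
$$
The second equality is Gaussian integration by parts. By (3.1), $E\operatorname{Tr}B_i=J$.

*Step 1: the matrices $B_i$ nearly agree.* Let $f$ be the conditional density of $(y_1,y_2)$ given $\mathcal G$. Write $(s_1,s_2)=-\nabla\log f$ and
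$$
r_i(y_1,y_2)=s_i(y_1,y_2)-s(y_i),\qquad i=1,2.
$$
The function $s_1$ is the score of $y_1$ given $(\mathcal G,y_2)$. Conditioning on $(x_2,z_2)$ is finer than conditioning on $y_2$, and $z_2$ is independent of the other variables. Proposition 3.1(ii) and exchangeability therefore give $E|r_i|^2\le\delta$. The density $f$ is even in $y_2$, so $r_1$ is even and $r_2$ is odd in $y_2$. Hence $E\langle r_1,r_2\rangle=0$.

Put $u=(y_1+y_2)/\sqrt2$ and $v=(y_1-y_2)/\sqrt2$. Rotatability gives $f(y_1,y_2)=f(u,v)$, and differentiation gives
$$
s_1(u,v)=\frac{s_1(y_1,y_2)+s_2(y_1,y_2)}{\sqrt2}.
$$
Consequently
$$
e:=\frac{s(y_1)+s(y_2)}{\sqrt2}-s(u)=r_1(u,v)-\frac{r_1(y_1,y_2)+r_2(y_1,y_2)}{\sqrt2}.
$$
Each of the two terms on the right has mean square at most $\delta$. Thus $E|e|^2\le4\delta$.

The vector $\zeta=(z_1-z_2)/\sqrt2$ is standard normal and independent of $(\mathcal G,x_1,x_2,u)$. It follows that
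$$
E(e\,\zeta^T\mid\mathcal G,x_1,x_2)=\frac{\sqrt t}{2}(B_1-B_2).
$$
The coordinates of $\zeta$ are conditionally orthonormal. Bessel's inequality, applied to each coordinate of $e$, yields
$$
E\|B_1-B_2\|_{\rm HS}^2\le\frac{16\delta}{t}. \tag{4.2}
$$

*Step 2: their average is a good linear score.* Put $B=(B_1+\cdots+B_k)/k$, $y=y_N$ and $y'=y_{N-1}$. We use an infinitesimal rotation, as in the method of exchangeable pairs [13]. Let
$$
y'_\theta=y'\cos\theta+y\sin\theta,\qquad y_\theta=y\cos\theta-y'\sin\theta .
$$
Given $(\mathcal G,x_1,\dots,x_k)$, the law of this pair does not depend on $\theta$. Moreover,
$$
\frac{d}{d\theta}\langle s(y'_\theta),By_\theta\rangle=\langle\nabla s(y'_\theta)y_\theta,By_\theta\rangle-\langle s(y'_\theta),By'_\theta\rangle .
$$
The right-hand side is integrable and has constant expectation. Its integral over $[0,2\pi]$ is zero, so that expectation is zero. Averaging over $z_{N-1}$, we obtain
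$$
E\langle s(y'),By'\rangle=E\langle\nabla s(y')y,By\rangle=E\langle B_{N-1}y,By\rangle. \tag{4.3}
$$

By exchangeability, the numbers
$$
\alpha=E|B_iy|^2,\qquad\gamma=E\langle B_iy,B_jy\rangle\qquad(i,j<N,\ i\ne j)
$$
do not depend on the indices. Since $N-1>k$, the value of (4.3) is $\gamma$. Also,
$$
E|By'|^2=E|By|^2=\gamma+\frac{\alpha-\gamma}{k}.
$$
Expanding $E|s(y')-By'|^2\ge0$ now gives $\gamma\le J+(\alpha-\gamma)/k$. Therefore
$$
E|By|^2\le J+\frac{2(\alpha-\gamma)}k=J+\frac1kE|(B_1-B_2)y|^2\le J+\frac{b+t}{k}E\|B_1-B_2\|_{\rm HS}^2 .
$$
The last inequality uses $E(yy^T\mid\mathcal G,x_1,x_2)\le(b+t)I$.

Finally, Proposition 3.1(i) gives
$$
L(x_N\mid\mathcal G,x_1,\dots,x_k)\ge2J-E|By|^2 .
$$
Together with (4.2), this proves (4.1). $\square$

The right-hand side of (4.1) is an increment of a bounded monotone quantity, so it can be summed. The same device underlies the pinning lemmas of Montanari [14] and of Raghavendra and Tan [17].

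**Proposition 4.3.** *Let $J_j$ and $L_j$, $0\le j<m$, be nondecreasing sequences with $L_j\le J_j$ and $J_{m-1}-L_0\le R$. Suppose that $q\ge1$ and that*
$$
J_j-L_{j+k}\le\frac{16q}{k}(J_{j+1}-J_j)\qquad\text{whenever }k\ge1\text{ and }j+k<m .
$$
*Then $\sum_{j<m}(J_j-L_j)\le9\sqrt q\,R$.*

*Proof.* Take $k=\lceil4\sqrt q\,\rceil\le5\sqrt q$. If $k\ge m$, the sum is at most $kR$. Otherwise it equals
$$
\sum_{j=0}^{m-k-1}(J_j-L_{j+k})+\sum_{j=0}^{k-1}(J_{m-k+j}-L_j),
$$
which is at most $(16q/k+k)R\le9\sqrt q\,R$. $\square$

In both applications $q=1+b/t$. Averaging over $k$ columns has replaced $q$ by $\sqrt q$, which is integrable at $t=0$.

## 5. Gaussian approximation of spectral samples

We now return to the model (2.1) and compare the law of the sample with its Gaussian autoregression.

**Theorem 5.1 (Gaussian prediction).** *For every freely randomized $A$ as in Section 2 and every $1\le m<n$,*
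$$
D(P_m\|Q_m)\le30\,d\,m\sqrt\kappa,\qquad\text{where}\quad\kappa=1+\frac{\rho^2}{\sigma^2(1-m/n)} .
$$

*Proof.* Put $b=\sigma^2\kappa$. By Proposition 2.4, $C_j\le bI$ for $j\le m$. The chain rule writes $D(P_m\|Q_m)$ as a sum of terms for the columns and terms for the diagonal entries.

*The columns.* Fix $t>0$. Set $J_0=L_0=0$ and, for $1\le j<m$,
$$
J_j=J(w_j\mid\mathcal F_j)-\frac{2dj}{b+t},\qquad L_j=L(w_j\mid\mathcal F_j)-\frac{2dj}{b+t}.
$$
Let $w_j^*$ be defined like $w_j$, but from column $n$ in place of column $j+1$. Given $\mathcal F_j$, the two vectors have the same law.

For $j<l<m$, the vector $w_l^*$ consists of $w_j^*$ and $2d(l-j)$ further coordinates. Given $\mathcal F_l$, these further coordinates have covariance at most $bI$. Proposition 3.1(i) and (iii) give
$$
J(w_j^*\mid\mathcal F_l)-\frac{2dj}{b+t}\le J_l,\qquad L(w_j^*\mid\mathcal F_l)-\frac{2dj}{b+t}\le L_l. \tag{5.1}
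$$
By Proposition 3.1(ii), both sequences are therefore nondecreasing. Conditioning on $A$ as well as $\mathcal F_j$ shows that $J(w_j\mid\mathcal F_j)\le2dj/(\sigma^2+t)$. Hence
$$
J_{m-1}-L_0\le R(t):=2dm\Big(\frac1{\sigma^2+t}-\frac1{b+t}\Big).
$$

Now let $j,k\ge1$ with $j+k<m$, and put $N=n-j\ge k+2$. Form $x_1,\dots,x_N$ from the first $j$ rows of columns $j+1,\dots,n$, scaled as in the definition of $w_j$. Thus $x_N=w_j^*$. Conjugation by $I_j\oplus O$, with $O$ orthogonal, shows that these vectors are rotatable given $\mathcal F_j$.

The vectors $x_1,x_2$ are $\mathcal F_{j+2}$-measurable, and $x_3$ is a subvector of $w_{j+2}$. Since $j+2\le m$, the covariance hypothesis of Theorem 4.2 holds. The vectors $x_1,\dots,x_k$ are $\mathcal F_{j+k}$-measurable, so that theorem, Proposition 3.1(ii) and (5.1) give
$$
J_j-L_{j+k}\le\frac{16(b+t)}{tk}(J_{j+1}-J_j).
$$
For $j=0$ this inequality holds trivially.

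By Propositions 4.3 and 3.1(iv),
$$
\begin{aligned}
\sum_{j=1}^{m-1}\Delta(w_j\mid\mathcal F_j)&\le\frac92\int_0^\infty\sqrt{1+b/t}\;R(t)\,dt\\
&\le9dm\sqrt b\int_0^\infty\frac{dt}{\sqrt t\,(\sigma^2+t)}=9\pi dm\sqrt\kappa .
\end{aligned} \tag{5.2}
$$

*The diagonal entries.* Let $K$ be the conditional covariance of $u_{j+1}$ given $(Y_j,w_j)$. The vector $u_{j+1}$ contains independent normal error, so its conditional entropy is at least $\frac d2\log(2\pi e\sigma^2)$. Its contribution to the relative entropy is thus at most
$$
\tfrac12E\log\det(K/\sigma^2)\le\frac d2\log\frac{E\operatorname{Tr}K}{d\sigma^2}.
$$
A rotation through $\pi/4$ shows that $(A_i)_{11}-(A_i)_{22}$ has the law of $2\operatorname{Re}(A_i)_{12}$. Also $\sum_iE|(A_i)_{12}|^2\le\rho^2/(n-1)$. Predicting $u_{j+1}$ by $u_j$ therefore gives
$$
E\operatorname{Tr}K\le E|u_{j+1}-u_j|^2\le2d\sigma^2+\frac{2n\rho^2}{n-1}\le2db .
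$$
Each diagonal step contributes at most $\frac d2\log(2\kappa)\le d\sqrt\kappa$. Since $9\pi+1<30$, the theorem follows. $\square$

For fixed $d$ and a fixed sampling fraction, the bound is $o(m^2)$ whenever $\rho/\sigma=o(m)$. The observation error may thus be far smaller than the signal. The next example shows that the order $m$ cannot be improved, even for one matrix with a known spectrum.

**Example 5.2.** Let $n$ be even and $d=\sigma=1$. Let $A$ be a Haar conjugate of a matrix with eigenvalues $1$ and $-1$ in equal numbers. Suppose that $\theta=j/n\in[1/4,1/2]$, and put $T=|w_j|^2$.

Each column of $A$ is a unit vector. Its diagonal entry has fourth moment $O(n^{-2})$, and its off-diagonal part has a uniformly distributed direction, independent of that entry. The proportion of the squared length of this part that lies in $j$ given coordinates has the law $\mathrm{Beta}(j,n-1-j)$. Hence, uniformly in $\theta$,
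$$
ET=4n\theta+o(n),\qquad\operatorname{var}T=4n\theta(4-\theta)+o(n).
$$
Put $\varphi=\cos\{(T-ET)/\sqrt{32n}\}$. Then
$$
E\varphi\ge1-\frac\theta4+\frac{\theta^2}{16}-o(1).
$$

Now draw $w_j$ instead from $N(0,C_j)$, keeping the same function $\varphi$. We have $\operatorname{Tr}C_j=E(T\mid\mathcal F_j)=4n\theta+o_P(n)$, and therefore
$$
\operatorname{Tr}C_j^2\ge\frac{(\operatorname{Tr}C_j)^2}{2j}=8n\theta+o_P(n).
$$
Since $C_j\le3I$, the characteristic function of a Gaussian quadratic form bounds the new mean of $\varphi$ by
$$
E\det\Big(I+\frac{C_j^2}{8n}\Big)^{-1/4}\le e^{-\theta/4}+o(1)\le1-\frac\theta4+\frac{\theta^2}{32}+o(1).
$$
The two means differ by at least $\theta^2/32-o(1)$. By Pinsker's inequality, $\Delta(w_j\mid\mathcal F_j)$ is bounded below for these $j$. Hence $D(P_{n/2}\|Q_{n/2})\ge cn$ for some $c>0$ and all large even $n$.

Theorem 5.1 also determines the entropy of the whole tuple to leading order.

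**Proposition 5.3.** *For fixed $d$, $\rho$ and $\sigma$, uniformly in the law of $A$,*
$$
h(X)=\frac12\sum_{j=1}^{n-1}E\log\det(2\pi eC_j)+O(n^{3/2}).
$$

*Proof.* Apply the chain rule for entropy. The column $w_j$ contributes
$$
\tfrac12E\log\det(2\pi eC_j)-\Delta(w_j\mid\mathcal F_j).
$$
By (5.2) with $m=n-1$, the terms $\Delta$ with $j\le n-2$ add up to $O(n^{3/2})$. The remaining one is at most $\frac12E\log\det(C_{n-1}/\sigma^2)\le E\operatorname{Tr}C_{n-1}/(2\sigma^2)=O(n)$. Each of the $n$ diagonal steps contributes between $\frac d2\log(2\pi e\sigma^2)$ and $\frac d2\log\{2\pi e(\sigma^2+n\rho^2)\}$. $\square$

We next recall Voiculescu's free entropy [20]. Let $\mathbf a=(a_1,\dots,a_d)$ be self-adjoint elements of a tracial von Neumann algebra, and let $r>\max_i\|a_i\|$. Let $\Gamma_r(n,k,\varepsilon)$ be the set of tuples of Hermitian matrices of order $n$ and norm less than $r$ whose normalized mixed traces of degree at most $k$ differ from those of $\mathbf a$ by less than $\varepsilon$. Then
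$$
\chi(\mathbf a)=\inf_{k,\varepsilon}\ \limsup_{n\to\infty}\ \frac1{n^2}\log\operatorname{vol}\big(\sqrt n\,\Gamma_r(n,k,\varepsilon)\big),
$$
and the value does not depend on $r$ [20].

For $d=1$, this is a logarithmic energy, and its behavior under passage to minors has been studied by Shlyakhtenko and Tao [18]. The following formula holds for every $d$.

**Theorem 5.4 (Free entropy).** *Let $C_j$ be the prediction covariances obtained when $A$ is uniform on $\Gamma_r(n,k,\varepsilon)$. For every tuple $\mathbf a$,*
$$
\chi(\mathbf a)=\inf_{k,\varepsilon,\sigma}\ \limsup_{n\to\infty}\ \frac1{2n^2}\sum_{j=1}^{n-1}E\log\det(2\pi eC_j),
$$
*where the sum is read as $-\infty$ if $\Gamma_r(n,k,\varepsilon)$ is empty.*

*Proof.* The tuple $A$ is freely randomized, with $\rho^2=dr^2$. By Proposition 5.3, we may replace the normalized sum by $n^{-2}h(X)$. Adding independent error increases entropy, so
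$$
h(X)\ge\log\operatorname{vol}\big(\sqrt n\,\Gamma_r(n,k,\varepsilon)\big).
$$
Thus the right-hand side of the formula is at least $\chi(\mathbf a)$.

For the converse, fix $k$ and $\varepsilon$. The event $\Omega=\{\max_i\|G_i\|\le3\sqrt n\}$ has probability $1-\eta_n$, where $\eta_n\to0$. If $\sigma$ is small enough, independently of $n$, then $X/\sqrt n\in\Gamma_{r+1}(n,k,2\varepsilon)$ on $\Omega$. On the complement of $\Omega$, bound the entropy by that of a normal vector with the same second moment. This gives
$$
h(X)\le\log2+(1-\eta_n)\log\operatorname{vol}\big(\sqrt n\,\Gamma_{r+1}(n,k,2\varepsilon)\big)+\frac{\eta_ndn^2}2\log\frac{2\pi e(r^2+\sigma^2)}{\eta_n}.
$$
The last term is $o(n^2)$. Divide by $n^2$, take the upper limit, and then take the infimum over $k$ and $\varepsilon$. $\square$

**Remark 5.5.** These results reduce the law and the entropy of the sample to conditional moments of order at most two. They do not evaluate those moments, which depend on the ensemble.

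## 6. Normal samples with unknown covariance

Let $\Sigma$ be a random $p\times p$ matrix with an arbitrary prior distribution. Given $\Sigma$, let $x_1,x_2,\dots$ be independent $N(0,\Sigma)$ vectors. After $j$ observations, the best predictive distribution under relative entropy loss is the posterior mixture of normal laws; see Aitchison [1]. The best centered normal predictor is the *plug-in* law $N(0,\widehat\Sigma_j)$, where $\widehat\Sigma_j=E(\Sigma\mid x_1,\dots,x_j)$. Their Bayes risks are
$$
r_j=E\,D\big(N(0,\Sigma)\,\|\,\mathcal L(x_{j+1}\mid x_1,\dots,x_j)\big),\qquad
g_j=E\,D\big(N(0,\Sigma)\,\|\,N(0,\widehat\Sigma_j)\big).
$$
Both sequences are nonincreasing, and $2g_j$ is the Bayes risk for estimating $\Sigma^{-1}$ under Stein's loss.

Komaki [11] expanded the difference between such risks in fixed dimension, for smooth priors and large samples. In high dimensions, Mukherjee and Johnstone [15] showed that normal predictors can be inefficient even to first order, in a model with a sparse mean. For covariance matrices, the next theorem bounds the total inefficiency in every dimension.

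**Theorem 6.1.** *Suppose that $aI\le\Sigma\le bI$ almost surely, where $a>0$, and put $\kappa=b/a$. Then, for every $n\ge0$,*
$$
\sum_{j\ge n}(g_j-r_j)\le31\sqrt\kappa\;g_n .
$$
*In particular, $\sum_{j\ge0}(g_j-r_j)\le16\,p\sqrt\kappa\log\kappa$.*

*Proof.* It suffices to treat $n=0$. The general case follows by taking the posterior after $n$ observations as the prior, and then averaging.

Let $\mathcal G_j$ be generated by $x_1,\dots,x_j$. Then $g_j-r_j=\Delta(x_{j+1}\mid\mathcal G_j)$. Given $\mathcal G_j$, any finite number of later observations are rotatable, and they satisfy the covariance hypothesis of Theorem 4.2. Put
$$
J_j=J(x_{j+1}\mid\mathcal G_j),\qquad L_j=L(x_{j+1}\mid\mathcal G_j).
$$
These sequences are nondecreasing, by exchangeability and Proposition 3.1(ii). Write $\bar\Sigma=E\Sigma$. Conditioning on $\Sigma$ shows that, for all $j$,
$$
J_j-L_0\le R(t):=E\operatorname{Tr}(\Sigma+tI)^{-1}-\operatorname{Tr}(\bar\Sigma+tI)^{-1}.
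$$
Theorem 4.2 and Propositions 4.3 and 3.1(iv) now give
$$
\sum_{j\ge0}(g_j-r_j)\le\frac92\int_0^\infty\big(1+\sqrt{b/t}\,\big)R(t)\,dt. \tag{6.1}
$$
We also have
$$
\frac12\int_0^\infty R(t)\,dt=\frac12\big(\log\det\bar\Sigma-E\log\det\Sigma\big)=g_0\le\frac p2\log\kappa .
$$

With $H=\Sigma-\bar\Sigma$, two applications of the resolvent identity give
$$
R(t)=\operatorname{Tr}\Big[(\bar\Sigma+tI)^{-2}\,E\big\{H(\Sigma+tI)^{-1}H\big\}\Big].
$$
For $\lambda\ge a$, the ratio $(a+t)/(\lambda+t)$ is nondecreasing in $t$. It follows that $(a+t)^3R(t)$ is nondecreasing. The average of the decreasing function $t^{-1/2}$ with weight $R(t)$ is therefore at most its average with weight $(a+t)^{-3}$, which equals $3\pi/(4\sqrt a)$. Thus the right-hand side of (6.1) is at most
$$
9\Big(1+\frac{3\pi}4\sqrt\kappa\Big)g_0\le31\sqrt\kappa\;g_0 .\qquad\square
$$

The chain rule gives $I(\Sigma;x_1,\dots,x_n)=\sum_{j<n}r_j$. Consequently, for every prior as above and every $n$,
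$$
0\le\sum_{j<n}g_j-I(\Sigma;x_1,\dots,x_n)\le16\,p\sqrt\kappa\log\kappa .
$$
Up to $O(p)$, the information in the sample is thus half the cumulative Bayes risk under Stein's loss.

**Remark 6.2.** The order $p$ is optimal. If $\Sigma$ is diagonal, with independent entries uniform on $\{1,2\}$, then $g_0-r_0$ is already a positive constant times $p$. We do not know the best dependence on $\kappa$ in Theorem 5.1 or Theorem 6.1.

Since the prior is arbitrary, Theorem 6.1 has a minimax form. Let $\Theta$ be any compact subset of $\{\Sigma:aI\le\Sigma\le bI\}$, for example a class of sparse, banded or factor covariance matrices. Denote by $\mathcal R_n$ the minimax relative entropy risk over $\Theta$, based on $n$ observations, when all predictive distributions are allowed. Denote by $\mathcal N_n$ the same risk when the predictor must be a centered normal law.

**Theorem 6.3.** *For every such $\Theta$ and all $n,k\ge0$,*
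$$
\mathcal R_{n+k}\le\mathcal N_{n+k}\le\mathcal R_n+\frac{31\sqrt\kappa}{k+1}\,\mathcal N_n .
$$

*Proof.* The first inequality is immediate. For any prior on $\Theta$, monotonicity and Theorem 6.1 give
$$
(k+1)(g_{n+k}-r_n)\le\sum_{j=n}^{n+k}(g_j-r_j)\le31\sqrt\kappa\;g_n .
$$
Here $r_n\le\mathcal R_n$ and $g_n\le\mathcal N_n$.

Parametrize the normal predictors by their precision matrices. Every Bayes rule takes values in the compact convex set $\{S:b^{-1}I\le S\le a^{-1}I\}$. On this set the loss is continuous, and it is convex in $S$. The minimax theorem for compact decision problems [12, Chapter 2] therefore identifies $\mathcal N_{n+k}$ with the supremum of $g_{n+k}$ over priors on $\Theta$. Taking this supremum proves the second inequality. $\square$

In particular, consider any sequence of problems with bounded $\kappa$ in which a fixed number of extra observations is negligible, in the sense that $\mathcal N_{n+k}/\mathcal N_n\to1$ for each $k$. Then $\mathcal N_n/\mathcal R_n\to1$. Normal predictors attain the minimax risk with its exact constant, however the dimension and the parameter set vary with $n$.
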